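# When do large BMO spaces interpolate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conde-Alonso, Mei and Parcet gave a sufficient condition for an intersection of two truncated martingale BMO spaces to interpolate with the $L_p$ scale. It was later weakened to a spectral gap. We give a necessary and sufficient condition, valid for any finite family of filtrations, with a constant of optimal order in the exponent. The spectral gap turns out to be necessary for regular filtrations, but not in general. We also characterize the nonatomic metric measure spaces on which Calderón–Zygmund extrapolation holds under an averaged Hörmander condition. They include all log-concave densities on $\mathbb R^n$.

## 1. Introduction

### Setting

Let $(\Omega,\Sigma,\mu)$ be $\sigma$-finite, and identify sets modulo null sets. Call $E$ *small* if $\mu(E)<\infty$ and $\mu(E)\le\mu(\Omega)/2$. Let $L_p^\circ$ be $L_p$ modulo constants, with norm $\|f\|_p^\circ=\inf_c\|f-c\|_p$. We write $f_A$ for the mean of $f$ on $A$.

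Let $\Sigma_1,\dots,\Sigma_m$ be $\sigma$-algebras with trivial intersection, each generated by a countable partition into atoms of finite positive measure. For each $j$, choose any filtration $(\Sigma_{jk})_{k\ge1}$ generating $\Sigma$ with $\Sigma_{j1}=\Sigma_j$. Write $\mathsf E_{jk}$ for the conditional expectations, and put $\mathsf E_{j0}=\mathsf E_{j1}=\mathsf E_j$. The space BMO is defined, modulo constants, by
$$\|f\|_*=\sup_{j,\;k\ge1}\big\|\mathsf E_{jk}|f-\mathsf E_{j,k-1}f|^2\big\|_\infty^{1/2}.$$
For $m=2$ this is the space $\mathrm{BMO}_{\Sigma_{\rm ab}}$ of [CMP]. The problem is to decide when, for $1<q<\infty$,
$$[\mathrm{BMO},L_1^\circ]_{1/q}=L_q^\circ \quad\text{with equivalent norms.}\tag{1.1}$$

The *matrix version* of (1.1) is the same statement for functions with values in $d\times d$ matrices, with constants independent of $d$. It uses Schatten norms and the maximum of the row and column BMO norms, as in [CMP, §5].

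### Previous results

Theorem A of [CMP] assumes that $m=2$ and, after possibly exchanging the two $\sigma$-algebras, that
$$\sup_{A\ne A_0}\sum_B n(B)\frac{\mu(A\cap B)^2}{\mu(A)\mu(B)}<1.$$
Here $A$ and $B$ run over the atoms of $\Sigma_1$ and $\Sigma_2$, $n(B)$ counts the atoms $A$ meeting $B$, and one atom $A_0$ is exempt when $\mu$ is finite. For such *admissible coverings*, the theorem proves
$$\|f\|_p^\circ\le C_p\sum_j\|f-\mathsf E_jf\|_p\qquad(f\in L_p)\tag{$P_p$}$$
for $2\le p<\infty$, and deduces (1.1).

Conde-Alonso, Parcet and Ricard [CPR] then treated probability spaces, including noncommutative ones. They showed that $(P_p)$ holds for one, or all, $1<p<\infty$ exactly when $\mathsf E_1\mathsf E_2$ has a spectral gap. To my knowledge, the gap is the weakest known sufficient condition for (1.1) in this setting, and no converse was known.

On metric spaces, sufficient conditions for extrapolation under Hörmander's condition appear in [CMM] and [CMP, Theorem B1]. The theory for measures of polynomial growth [To, CP] also imposes a size condition on the kernel.

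### New results

For measurable sets $E\subset F$, write $E\Subset F$ if
$$\{\mathsf E_{jk}\chi_E>\tfrac14\}\subset\{\mathsf E_{jl}\chi_F\ge\tfrac34\}\qquad\text{for all } j \text{ and all } k,l\ge1 \text{ with } |k-l|\le1.$$
For atomic filtrations this says: if $E$ fills more than a quarter of an atom, then $F$ fills at least three quarters of that atom, of its parent, and of each of its children. Note that $E\Subset F$ if and only if $F^c\Subset E^c$.

**Theorem 1.** *For arbitrary filtrations, the following are equivalent.*

- (a) *Identity (1.1) holds for some $1<q<\infty$.*
- (b) *$[\mathrm{BMO},L_1^\circ]_{1/q}=(\mathrm{BMO},L_1^\circ)_{1/q,q}=L_q^\circ$ for all $1<q<\infty$.*
- (c) *There is $c>0$ such that $\mu(|f|>t)\le2e^{-ct}\mu(f\ne0)$ for all $t>0$, whenever $\|f\|_*\le1$ and $\{f\neq0\}$ is small.*
- (d) *There is $N$ such that $\mu(E_0)\le\frac12\mu(E_N)$ for every chain $E_0\Subset\dots\Subset E_N$ of small sets.*

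*In that case $\|f\|_q^\circ\le CNq\,\|f\|_{[\mathrm{BMO},L_1^\circ]_{1/q}}$ with $C$ absolute. The order $q$ is optimal.*

The next theorem gives conditions involving only the initial partitions. Put
$$\operatorname{per}(E)=\sum_j\|\chi_E-\mathsf E_j\chi_E\|_1,\qquad h=\inf\Big\{\frac{\operatorname{per}(E)}{\mu(E)}:E\text{ small},\ \mu(E)>0\Big\}.$$
Let $E^{(1)}$ be the union of all atoms of $\Sigma_1,\dots,\Sigma_m$ meeting $E$, and let $E^{(N)}$ be the $N$-th iterate of this operation. The filtrations are *regular* if $\mathsf E_{jk}g\le R\,\mathsf E_{j,k-1}g$ for some $R$, all $j,k$ and all $g\ge0$.

**Theorem 2.**

- (i) *For each $1\le p<\infty$, $(P_p)$ holds if and only if $h>0$. One can then take $C_p=32p/h$.*
- (ii) *If $h>0$, then (1.1) holds for all filtrations, with $\|f\|_q^\circ\le (Cmq/h)\|f\|_{[\mathrm{BMO},L_1^\circ]_{1/q}}$. The matrix version of (1.1) also holds.*
- (iii) *If the filtrations are regular, then (1.1) implies $h>0$. Consequently, for separable nonatomic $\mu$, identity (1.1) holds for every choice of filtrations if and only if $h>0$.*
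- (iv) *Identity (1.1) holds for some choice of filtrations if and only if there is $N$ such that $\mu(E)\le\frac12\mu(E^{(N)})$ whenever $E^{(N)}$ is small.*

Part (i) is the classical Cheeger argument; compare [LS], and see [GJXZ] for related noncommutative inequalities of order $p$. It shows that $h>0$ is equivalent to the gap condition of [CPR]. It also shows that admissible coverings satisfy $(P_1)$, although [CMP] remarks that the equivalence fails at $p=1$. The main new points are (iii) and (iv).

**Theorem 3.**

- (i) *There are $\Sigma_1,\Sigma_2$ on an interval with Lebesgue measure such that $(P_p)$ fails for every $1\le p<\infty$, while (1.1) holds for one choice of filtrations and fails for another.*
- (ii) *There are two filtrations on a countable space of finite measure for which (1.1) holds for all $q$, but its matrix version fails for all $q$.*

Thus Theorem 1 covers spaces that no argument through $(P_p)$ can reach.

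The method also removes the filtrations from [CMP, Theorem B1]. Let $\Omega$ be a separable metric space, and let $\mu$ be a Borel measure that is finite and positive on open balls. Fix $\alpha\ge3$. Following [NTV], define $\mathrm{BMO}_\alpha$ by
$$\|f\|_{\mathrm{BMO}_\alpha}=\sup_B\inf_c\frac1{\mu(\alpha B)}\int_B|f-c|\,d\mu.$$
Say that $E$ *$\delta$-splits* a ball $B$ if both $\mu(B\cap E)$ and $\mu(B\setminus E)$ exceed $\delta\mu(\alpha B)$. Let $\partial_\delta E$ be the union of all such balls.

We consider $L_2$-bounded operators $T$ with an off-diagonal kernel $k$. This means that for bounded Borel sets $U,V$ at positive distance, $k$ is integrable on $U\times V$, and $Tf(x)=\int k(x,y)f(y)\,d\mu(y)$ a.e. on $U$ for bounded $f$ supported in $V$. Put
$$H_B(x,z)=\int_{\Omega\setminus\alpha B}\big(|k(x,y)-k(z,y)|+|k(y,x)-k(y,z)|\big)\,d\mu(y).$$
Hörmander's condition is $\sup_B\sup_{x,z\in B}H_B(x,z)<\infty$. It implies the *averaged Hörmander condition*
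$$\iint_{B\times B}H_B\,d\mu\,d\mu\le C\mu(B)\mu(\alpha B)\qquad\text{for all balls } B.$$
See [GS] for related averaged conditions. No size condition is imposed.

**Theorem 4.** *The following are equivalent.*

- (a) *$[\mathrm{BMO}_\alpha,L_1^\circ]_{1/q}=L_q^\circ$ for some, or all, $1<q<\infty$.*
- (b) *There is $\delta\in(0,1)$ such that $\mu(\partial_\delta E)\ge\delta\mu(E)$ for all small $E$.*

*They imply (c) below, and are equivalent to it when $\mu$ is nonatomic.*

- (c) *Every $L_2$-bounded operator satisfying the averaged Hörmander condition is bounded on $L_p$ for all $1<p<\infty$.*

**Corollary 5.**

- (i) *Let $\Omega\subset\mathbb R^n$ be open and convex, and let $d\mu=e^{-\varphi}dx$ with $\varphi:\Omega\to\mathbb R$ convex. Then (a)–(c) of Theorem 4 hold, with $\delta$ depending only on $n$ and $\alpha$.*
- (ii) *Let $d\mu=dx/(1+|x|^\beta)$ on $\mathbb R^n$, with $\beta>0$. Then $L_2$-boundedness and Hörmander's condition imply $L_p$-boundedness for $1<p<\infty$ if and only if $\beta\ne n$.*

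For the weights in (ii), [CMP] covers $\beta\gtrsim n^{3/2}$ and the doubling range $\beta<n$.

Two questions are not settled here. We do not characterize the matrix version for irregular filtrations. Also, the necessity in Theorem 4 concerns the averaged Hörmander condition, not the pointwise one.

## 2. An interpolation criterion

Call a seminormed space $X$ of measurable functions an *oscillation space* if it has the following properties.

1. The seminorm vanishes exactly on constants, and $X/\mathbb C$ is complete. Convergence in $X/\mathbb C$ implies local convergence in measure modulo constants.
2. $\|f\|_X\le3\|f\|_\infty$ for all $f\in L_\infty$.
3. $\|\phi(f)\|_X\le3\|f\|_X$ for all $f\in X$ and all 1-Lipschitz $\phi:\mathbb C\to\mathbb R$.

By property 1, $(X/\mathbb C,L_1^\circ)$ is a Banach couple. We also write $X$ for the quotient. For $L\ge1$, consider the condition
$$\mu(u>L)\le\tfrac12\mu(u>0)\quad\text{whenever } u\ge0,\ \|u\|_X\le1 \text{ and } \{u>0\}\text{ is small}.\tag{$J_L$}$$

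**Proposition 6.** *If an oscillation space satisfies $(J_L)$, then for all $1<q<\infty$,*
$$[X,L_1^\circ]_{1/q}=(X,L_1^\circ)_{1/q,q}=L_q^\circ,\qquad \|f\|_q^\circ\le CLq\,\|f\|_{[X,L_1^\circ]_{1/q}}.$$
*Conversely, the complex interpolation identity for one $q$ implies $(J_L)$ for some $L$.*

Step 2 below follows the rearrangement method of Bennett, DeVore and Sharpley [BDS]. The absorption in Step 3 is the idea behind Wolff's theorem [Wo].

*Proof.* Assume $(J_L)$. Property 2 shows that $L_q^\circ$ embeds in both interpolation spaces. We prove the reverse inclusions.

**Step 1: exponential decay.** Let $v\in X$ and $s=3L\|v\|_X$. Suppose that $\phi$ is real-valued and 1-Lipschitz, and that $\{\phi(v)>0\}$ is small. Applying $(J_L)$ to the functions $(\phi(v)-is)_+/(3\|v\|_X)$ gives
$$\mu(\phi(v)>is)\le2^{-i}\mu(\phi(v)>0),\qquad i=0,1,2,\dots\tag{2.1}$$
(For constant $v$ this is trivial.)

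Taking $\phi=|\cdot|-\lambda$ shows that $X\cap L_r\subset L_q$ for $1\le r\le q<\infty$. Let $v^*$ be the decreasing rearrangement. The choice $\lambda=v^*(2t)$, when this is finite, gives
$$v^*(t)\le v^*(2t)+s\qquad(0<t\le\mu(\Omega)/4).\tag{2.2}$$
If $\mu$ is finite, apply (2.1) to $\pm\operatorname{Re}v$ and $\pm\operatorname{Im}v$, centred at medians. This gives
$$\|v\|_1^\circ\le4s\,\mu(\Omega).\tag{2.3}$$

**Step 2: the real method.** Put
$$K(t,f)=\inf_{f=g+v}\big(\|g\|_1+t\|v\|_X\big),\qquad f^\natural(t)=K(t,f)/t.$$
These are unchanged when a constant is added to $f$. Property 2 gives $K(t,f)\le3\int_0^tf^*$. Together with Hardy's inequality, we have
$$\|f^\natural\|_\infty\le\|f\|_X,\qquad \|f^\natural\|_{L_r(0,\infty)}\le\frac{3r}{r-1}\|f\|_r\quad(1<r<\infty).\tag{2.4}$$

Let $f\in L_q$, normalized to have mean zero if $\mu$ is finite. Write $f=g+v$ with $g\in L_1$ and $v\in X$, and let $s=3L\|v\|_X$. For $t\le\mu(\Omega)/8$, three applications of (2.2) give
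$$f^*(t)\le g^*(t/2)+v^*(4t)+3s\le f^*(2t)+\frac{3\|g\|_1}{t}+3s.$$
For $t>\mu(\Omega)/8$, (2.3) gives
$$f^*(t)\le\frac{2\|f\|_1^\circ}{t}\le\frac{2\|g\|_1}{t}+64s.$$
Hence $f^*(t)\le f^*(2t)+192K(Lt,f)/t$ for every $t>0$. Take $L_q(0,\infty)$ norms and use $1-2^{-1/q}\ge1/(2q)$. We obtain
$$\|f\|_q\le CqL^{1-1/q}\|f^\natural\|_q.\tag{2.5}$$

The quantity $\|f^\natural\|_q$ is the norm of $(X,L_1^\circ)_{1/q,q}$. The intersection $X\cap L_1$ is dense in that space [BL, Theorem 3.4.2], and it lies in $L_q$ by Step 1. This proves the real interpolation identity.

**Step 3: the complex method.** Let $F(z)=\sum_i\psi_i(z)f_i$ be a finite sum. Here $f_i\in X\cap L_1$, with mean zero if $\mu$ is finite. The $\psi_i$ are bounded and continuous on $0\le\operatorname{Re}z\le1$ and holomorphic inside. Suppose that $\|F(iy)\|_1^\circ\le1$ and $\|F(1+iy)\|_X\le1$ for real $y$. Set
$$M(\theta)=\sup_y\|F(\theta+iy)\|_{1/(1-\theta)},\qquad0\le\theta<1.$$
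This is finite by Step 1 and log-convex by the three-lines argument. Also $M(0)\le2$.

Fix $q\ge2$, and put $\theta=1-1/q$ and $r=1/(1-\theta/2)=2q/(q+1)$. Fix $z$ with $\operatorname{Re}z=\theta$. In the strip $\theta/2<\operatorname{Re}\zeta<1$, harmonic measure at $z$ gives mass $r/q$ to the left edge. Let $\omega$ be its normalized restriction to that edge.

For fixed $t$, the map $f\mapsto f^\natural(t)$ is a seminorm. So $\zeta\mapsto\log F(\zeta)^\natural(t)$ is subharmonic and bounded above. It is at most $0$ on the right edge. Jensen's inequality therefore gives
$$F(z)^\natural(t)^q\le\exp\Big(r\int\log F(\zeta)^\natural(t)\,d\omega(\zeta)\Big)\le\int F(\zeta)^\natural(t)^r\,d\omega(\zeta).$$
Integrate in $t$ and use (2.4), noting that $r\ge4/3$. This yields
$$\|F(z)^\natural\|_q\le\big(12M(\theta/2)\big)^{2/(q+1)}.$$
Since $M(\theta/2)^2\le2M(\theta)$, inequality (2.5) gives
$$M(\theta)\le CqL^{1-1/q}M(\theta)^{1/(q+1)}.$$
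Thus $M(\theta)\le(Cq)^{1+1/q}L^{1-1/q^2}\le C'qL$. For $1<q<2$, use $M(\theta)\le\max\{M(0),M(1/2)\}$.

Finite sums of this form are dense in Calderón's space of analytic functions [BL, Lemma 4.2.3]. The complex identity and the stated bound follow.

**Step 4: the converse.** The complex identity implies $\|f\|_q^\circ\le\Lambda\|f\|_1^{1/q}\|f\|_X^{1-1/q}$ for some $\Lambda$. Take $u$ as in $(J_L)$ and put $f=\min(u,L)$. Then $f=L$ on $\{u>L\}$, and $f=0$ on a set of at least the same measure. Therefore
$$\tfrac L2\,\mu(u>L)^{1/q}\le3\Lambda\big(L\,\mu(u>0)\big)^{1/q}.$$
This gives $(J_L)$ as soon as $L^{q-1}\ge2(6\Lambda)^q$. ∎

## 3. Proof of Theorem 1

When working with one filtration, we drop $j$ and write $f_k=\mathsf E_kf$ and $\mathsf P_k(E)=\mathsf E_k\chi_E$. If $\|f\|_*\le1$, then
$$|f_{k+1}-f_k|\le1,\qquad\mathsf E_k|f-f_k|^2\le1.\tag{3.1}$$
Conversely, suppose that for each filtration there is an adapted sequence $(c_k)$ with
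$$|c_{k+1}-c_k|\le a,\qquad\mathsf E_k|f-c_k|^2\le a^2.\tag{3.2}$$
Then $|f_k-c_k|\le a$, so $\|f\|_*\le3a$. The same holds for self-adjoint matrix functions, with operator norms.

**BMO is an oscillation space.** Property 2 is clear. Property 3 follows from (3.2) with $c_k=\phi(f_k)$.

For property 1, note that triviality of $\bigcap_j\Sigma_j$ means that any two initial atoms are joined by a finite chain of overlapping initial atoms. Fixing an atom $A_0$, we get $\|f-f_{A_0}\|_{L_2(A)}\le C_A\|f\|_*$ for every initial atom $A$. The seminorm is lower semicontinuous under convergence in all the spaces $L_2(A)$. Property 1 follows.

By Proposition 6 and (2.1), each of (a), (b) and (c) is equivalent to $(J_L)$ for some $L$. It remains to compare $(J_L)$ with (d).

**(d) implies $(J_{5N})$.** Let $u$ be real with $\|u\|_*\le1$. We claim that $\{u>t+5\}\Subset\{u>t\}$.

Where $\mathsf P_k(u>t+5)>\frac14$, Chebyshev's inequality forces $u_k>t+3$. For $|l-k|\le1$ we then have $u_l>t+2$, and hence $\mathsf P_l(u>t)\ge\frac34$. This proves the claim. Now apply (d) to $E_i=\{u>5(N-i)\}$.

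**$(J_L)$ implies (d).** It suffices to prove that every chain satisfies
$$\Big\|\sum_{i=0}^N\chi_{E_i}\Big\|_*\le C_0\tag{3.3}$$
with $C_0$ absolute. Indeed, (d) then holds for any $N\ge C_0L$. We use a martingale form of the John–Strömberg median argument [St].

Let $u$ be the sum in (3.3). Then $\{u\ge r\}\Subset\{u\ge r-1\}$ for every integer $r$. Put
$$c_k=\max\{r\in\mathbb Z:\mathsf P_k(u\ge r)>\tfrac14\}.$$
The definitions give
$$\mathsf P_k(u>c_k)\le\tfrac14,\qquad\mathsf P_k(u<c_k-1)\le\tfrac14,\qquad|c_{k+1}-c_k|\le1.$$
The first two inequalities also hold at stopping times. By martingale convergence, $c_k\to u$ a.e.

Let $\sigma$ be a stopping time, and work on $\{\sigma<\infty\}$. Let $\tau$ be the first later time with $c_\tau=c_\sigma+2$. On $\{\tau<\infty\}$ we have $\mathsf P_\tau(u>c_\sigma)\ge\frac34$. Since $\mathsf P_\sigma(u>c_\sigma)\le\frac14$, it follows that $\mathsf P_\sigma(\tau<\infty)\le\frac13$.

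The same bound holds for reaching $c_\sigma-2$, using the event $\{u<c_\sigma-1\}$. Iterating gives
$$\mathsf P_k(|u-c_k|\ge2i)\le2\cdot3^{-i}.$$
So (3.2) holds with an absolute constant. This proves (3.3).

**Optimality.** Take $\Omega=\{0,1,2,\dots\}$ with $\mu(\{k\})=2^{-k}$, and the partitions
$$\{0,1\},\{2,3\},\dots\qquad\text{and}\qquad\{0\},\{1,2\},\{3,4\},\dots$$
A nonempty small set is either $\{0\}$, or has a least element $k\ge1$ and splits the atom $\{k-1,k\}$. Hence $h>0$, and (1.1) holds by Theorem 2(ii). The function $f(k)=k$ has $\|f\|_*\le1$, $\|f\|_1=2$ and $\|f\|_q^\circ\ge cq$. ∎

## 4. Proof of Theorem 2

We use twice the fact that
$$\|g-\mathsf E_jg\|_p\le2\|g-w\|_p\quad\text{for every $\Sigma_j$-measurable } w.\tag{4.1}$$

**(i)** For small $E$ we have $\|\chi_E\|_p^\circ\ge\frac12\mu(E)^{1/p}$ and $\|\chi_E-\mathsf E_j\chi_E\|_p^p\le\operatorname{per}(E)$. So $(P_p)$ implies $h>0$.

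Conversely, let $0\le u\in L_p$ with $\mu(u>0)\le\mu(\Omega)/2$. Apply (4.1) in $L_1$ to $g=\chi_{\{u^p>t\}}$ and $w=\chi_{\{(\mathsf E_ju)^p>t\}}$. Integrating over $t>0$ and using Hölder's inequality gives
$$h\|u\|_p^p\le2\sum_j\|u^p-(\mathsf E_ju)^p\|_1\le4p\|u\|_p^{p-1}\sum_j\|u-\mathsf E_ju\|_p.\tag{4.2}$$
If $u=\phi(f)$ with $\phi$ 1-Lipschitz, then (4.1) with $w=\phi(\mathsf E_jf)$ gives
$$\|u-\mathsf E_ju\|_p\le2\|f-\mathsf E_jf\|_p.\tag{4.3}$$
Apply (4.2) and (4.3) to the positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$, centred at medians when $\mu$ is finite. This gives $C_p=32p/h$.

**(ii)** We first show that
$$\|u-\mathsf E_ju\|_1\le8\mu(u>0)\qquad\text{if } u\ge0 \text{ and } \|u\|_*\le1.\tag{4.4}$$
Work on an atom $A$ of $\Sigma_j$. By (3.1), $\mathsf P_k(u>0)\ge\frac34$ wherever $u_k>2$.

If $u_A>2$, then $\int_A|u-u_A|\le\mu(A)\le\frac43\mu(A\cap\{u>0\})$.

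If $u_A\le2$, let $\tau$ be the first $k$ with $u_k>2$. Since $u_\tau\le3$,
$$\int_{\{\tau=k\}}u\le3\mu(\tau=k)\le4\mu(\tau=k,\ u>0).$$
On $\{\tau=\infty\}$ we have $u\le2$. Thus $\int_A|u-u_A|\le2\int_Au\le8\mu(A\cap\{u>0\})$. Summing over $A$ proves (4.4).

Combining (4.4) with (4.2) for $p=1$ gives $(J_L)$ with $L=64m/h$. Proposition 6 gives the scalar assertion.

For matrices, we observe that $(P_q)$ holds for functions with values in any Banach space, with a constant independent of that space. Let $D=\sum_j\|f-\mathsf E_jf\|_q$. If $\mu$ is infinite, apply (i) and (4.3) to $u=\|f(\cdot)\|$.

If $\mu$ is finite, fix an atom $A$ of $\Sigma_1$ and take $u=\|f(\cdot)-f_A\|$. Then $\|u-c\|_q\le2C_qD$ for some constant $c$, and $\|u\chi_A\|_q\le D$. Hence $|c|\mu(A)^{1/q}\le(2C_q+1)D$, and so $\|u\|_q\lesssim D$.

Musat's theorem [Mu] states that the BMO space of a single noncommutative filtration interpolates with $L_1$ to give $L_q$. As in [CMP], it follows that each $\mathrm{id}-\mathsf E_j$ maps $[\mathrm{BMO},L_1^\circ]_{1/q}$ boundedly into $L_q$. The Schatten-valued $(P_q)$ then gives the nontrivial inclusion in the matrix version.

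**(iii)** Assume regularity and Theorem 1(d). Given a small set $E$, put
$$U_0=E^c,\qquad U_{i+1}=\Big\{\sup_{j,k}\mathsf E_{jk}\chi_{U_i}>\frac1{4R}\Big\}.$$
These sets increase, by martingale convergence. Regularity gives
$$\{\mathsf E_{jk}\chi_{U_i}>\tfrac14\}\subset\{\mathsf E_{j,k-1}\chi_{U_i}>\tfrac1{4R}\}\subset U_{i+1}.$$
The middle set belongs to $\Sigma_{jl}$ for all $l\ge\max(k-1,1)$. Hence $U_i\Subset U_{i+1}$.

Let $d_i=\mu(U_i\setminus U_0)$ and $G_j=\{\mathsf E_j\chi_{U_0}>\frac12\}$. Then $\sum_j\mu(G_j\triangle U_0)\le2\operatorname{per}(E)$. Outside $G_j$ we have $\mathsf E_{jk}\chi_{U_i}=\mathsf E_{jk}\chi_{U_i\setminus G_j}$. Doob's weak type inequality therefore gives
$$d_{i+1}\le\sum_j\big(\mu(G_j\setminus U_0)+4R\,\mu(U_i\setminus G_j)\big)\le8R\operatorname{per}(E)+4Rm\,d_i.$$
So $d_N\le(12Rm)^N\operatorname{per}(E)$.

On the other hand, (d) applied to $U_N^c\Subset\dots\Subset U_0^c=E$ gives $d_N\ge\mu(E)/2$. Thus $h\ge\frac12(12Rm)^{-N}$.

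If $\mu$ is separable and nonatomic, the measure algebra of each initial atom is isomorphic to that of an interval. Pulling back dyadic filtrations produces regular filtrations. This proves the last assertion of (iii).

**(iv)** We have $E\Subset E^{(1)}$ for every choice of filtrations. So Theorem 1(d) implies the stated condition.

Conversely, choose $\Sigma_{jk}=\Sigma$ for $k\ge2$. If $E\Subset F\Subset G$, then $F$ fills at least three quarters of each initial atom meeting $E$, and therefore $G$ contains that atom. Hence $E^{(1)}\subset G$. The stated condition thus gives (d) with $2N$ in place of $N$. ∎

## 5. Proof of Theorem 3

### Part (i)

Let $\Omega$ be the union of consecutive intervals $I_0,I_1,\dots$ with $|I_{2k}|=2^{-k}$ and $|I_{2k+1}|=4^{-k}$. Let $\Sigma_1$ have atoms $I_{2k}\cup I_{2k+1}$. Let $\Sigma_2$ have atoms $I_0$ and $I_{2k+1}\cup I_{2k+2}$.

The set $E=\bigcup_{i\ge2k}I_i$ has $\mu(E)\ge2^{-k}$ and $\operatorname{per}(E)\le2\cdot4^{1-k}$. So $h=0$. By Theorem 2, every $(P_p)$ fails, and (1.1) fails for regular filtrations.

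Now let $E$ be any nonnull set, and let $I_i$ be the first interval it meets. Then $\mu(E)\le C2^{-i/2}$, and $E^{(N)}$ contains $I_l$ for $\max(i-N,0)\le l\le i+1$.

If $E^{(N)}$ is small, it cannot contain $I_0\cup I_1$. So $i>N$, and $\mu(E^{(N)})\ge2^{-(i-N+1)/2}$. The condition of Theorem 2(iv) therefore holds for large $N$.

### Part (ii)

The example uses the fact that scalar Lipschitz functions on the discrete cube concentrate, while matrix-valued ones need not.

**The cubes.** For large $\ell$, let $d=2^\ell$ and $V_\ell=\{\pm1\}^d$. Write $x\sim y$ if $x\ne y$ and they differ in at most $d/\ell^2$ coordinates. Let $p_x$ be the orthogonal projection onto the line spanned by $x$. Then $\|p_x-p_y\|\le4/\ell$ for $x\sim y$.

By Harper's vertex isoperimetric inequality [Ha], taking the Hamming 1-neighbourhood enlarges any set of at most half the cube by a factor at least $1+c/\sqrt d$. Since $d/\ell^2\gg\sqrt d$, the following holds for all $\ell\ge\ell_0$:

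(★) If a set $S\subset V_\ell$ together with its $\sim$-neighbours has at most $|V_\ell|/2$ points, then it has at least $2|S|$ points.

The rows of the Sylvester–Hadamard matrix form a subgroup of $V_\ell$. Its cosets $C=\{x_1,\dots,x_d\}$ partition $V_\ell$ into orthogonal bases.

For each coset $C$, let $B_C$ be a separate copy of $(\{0,1\}^\ell)^d$. Its points are lists of $d$ binary words. Let $g_i$ be the number of initial ones in the $i$-th word. Partition $B_C$ into the sets
$$G_{x_i}=\{g_i=\ell,\ g_a<\ell\text{ for all }a<i\},\qquad G_C=\{g_a<\ell\text{ for all }a\}.$$
Since $(1-1/d)^d\ge\frac14$, their relative sizes are at least $1/(4d)$ and $1/4$ respectively.

**The space.** Let $\Omega$ consist of a point $o$ of mass 1 and, for each $\ell\ge\ell_0$:

- the points $x\in V_\ell$, each of mass $\varepsilon_\ell$;
- the ordered pairs $(x,y)$ with $x\sim y$, of equal masses adding up to $\varepsilon_\ell$ for each $x$;
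- the blocks $B_C$, each with uniform measure of total mass $\varepsilon_\ell$.

Choose $\varepsilon_\ell>0$ so that $\mu(\Omega\setminus\{o\})<1$.

The atoms of $\Sigma_1$ are
$$A_x=\{x\}\cup\{(x,y):y\sim x\}\cup G_x,\qquad A_o=\{o\}\cup\bigcup_{\ell,\,C}G_C.$$
The atoms of $\Sigma_2$ are $\{o\}$, the singletons $\{x\}$, the sets $\{(x,y),(y,x)\}$, and the blocks $B_C$. The overlap graph is connected, so $\Sigma_1\cap\Sigma_2$ is trivial.

At time 2, both filtrations separate all points outside the blocks. Inside the blocks, the atoms of $\Sigma_{12}$ are the sets $G_x$ and $G_C$, while those of $\Sigma_{22}$ are the blocks themselves. After time 2, both filtrations reveal the bits one at a time, word after word.

**Scalar interpolation holds.** Let $u$ be as in $(J_L)$. Then $u(o)=0$.

By (3.1), $u_{G_C}\le2$. By Cauchy–Schwarz on $B_C$, it follows that $u_{B_C}\le4$. Since $u\ge0$, this gives $\sum_{x\in C}u_{G_x}\le16d$. Also $u(x)\le u_{G_x}+2$, so the mean of $u$ on $V_\ell$ is at most 18. Therefore $u>36$ on at most half of $V_\ell$.

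For $x\sim y$, passing through $(x,y)$ and $(y,x)$ shows that $|u(x)-u(y)|\le6$. By (★), the size of $V_\ell\cap\{u>t\}$ at least halves whenever $t\ge36$ increases by 6. Hence
$$\int_{V_\ell}u\le48\,\mu(V_\ell\cap\{u>0\}).$$

If $z=o$ or $z\in V_\ell$, then $\mu(A_z)\le3\mu(\{z\})$, and so
$$\int_{A_z}u\le3\mu(\{z\})u(z)+3\int_{A_z}|u-\mathsf E_1u|.$$
Sum over $z$ and use (4.4), whose proof did not require $h>0$. We get $\|u\|_1\le C\mu(u>0)$. Thus $(J_L)$ holds for some $L$, and so does (1.1).

**Matrix interpolation fails.** Fix $\ell$. Define a self-adjoint matrix function $f$ as follows:

- $f=\ell p_x$ at $x\in V_\ell$ and at every pair $(x,y)$;
- $f=\sum_ig_ip_{x_i}$ on each block $B_C$ of level $\ell$;
- $f=0$ elsewhere.

We verify (3.2) with an absolute constant. Outside the blocks of level $\ell$, take $c_k=f$ for the first filtration and $c_k=\mathsf E_{2k}f$ for the second. The required bounds there follow from $\|\ell p_x-\ell p_y\|\le4$ for $x\sim y$.

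Inside these blocks, let $r_{ik}$ be the number of initial ones of the $i$-th word revealed by time $k$, and take $c_k=\sum_ir_{ik}p_{x_i}$. There is one exception: for the first filtration on $G_{x_a}$, replace $r_{ak}$ by $\ell$. These sequences are adapted, and their increments inside the blocks have norm at most 1.

On $B_C$, on $G_x$ and on $G_C$, the words are independent. Each word is unrestricted, or conditioned not to be all ones, or equal to all ones. In each case, given the revealed bits, $g_i-r_{ik}$ is nonnegative and is at least $t$ with probability at most $2^{-t}$, for $t=1,2,\dots$ The projections $p_{x_i}$ are mutually orthogonal, so (3.2) follows. Thus $\|f\|_*\le C$.

The mean of $g_i$ on $B_C$ is at most 1, so $\|f\|_1\le(2\ell+1)\mu(V_\ell)$. Since $f(o)=0$, we also have $\|f\|_q^\circ\ge\frac\ell2\mu(V_\ell)^{1/q}$.

The matrix version of (1.1) would imply $\|f\|_q^\circ\lesssim\|f\|_1^{1/q}\|f\|_*^{1-1/q}$. This would give $\ell\lesssim\ell^{1/q}$, which is false for large $\ell$. ∎

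## 6. Proof of Theorem 4

$\mathrm{BMO}_\alpha$ is an oscillation space. Properties 2 and 3 are immediate. Property 1 follows from the bound $\int_B|f-f_{B_0}|\le C_B\|f\|_{\mathrm{BMO}_\alpha}$ for balls $B$ containing a fixed ball $B_0$.

We use Vitali's lemma in the following form. If the union of a family of open balls has measure greater than $\lambda$, then the family contains finitely many disjoint balls $B_i$ with $\sum_i\mu(\alpha B_i)>\lambda$. This follows from separability and the finite $3r$-covering lemma.

**(b) implies (a).** Let $u$ be as in $(J_L)$, let $t\ge0$, and put $E=\{u>t\}$. Suppose that $E$ $\delta$-splits $B$. Choose a real $c$ with $\int_B|u-c|\le\mu(\alpha B)$.

Integrating over $B\setminus E$ shows that $c\le t+1/\delta$. Chebyshev's inequality then gives $\mu(B\cap\{u>t+3/\delta\})\le\frac\delta2\mu(\alpha B)$. Hence
$$\mu\big(B\cap\{t<u\le t+3/\delta\}\big)\ge\tfrac\delta2\mu(\alpha B).$$
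By Vitali's lemma and (b),
$$\mu(t<u\le t+3/\delta)\ge\tfrac\delta2\mu(\partial_\delta E)\ge\tfrac{\delta^2}2\mu(u>t).$$
Iterating gives $(J_L)$ with $L\le C\delta^{-3}$. Now apply Proposition 6.

**(b) implies (c).** Let $f$ be bounded with bounded support. Given a ball $B$, write $f_1=f\chi_{\alpha B}$ and $f_2=f-f_1$. By $L_2$-boundedness and the averaged Hörmander condition respectively,
$$\int_B|Tf_1|\lesssim\mu(\alpha B)\|f\|_\infty,\qquad\int_B|Tf_2-(Tf_2)_B|\lesssim\mu(\alpha B)\|f\|_\infty.$$
So $\|Tf\|_{\mathrm{BMO}_\alpha}\lesssim\|f\|_\infty$.

By (2.4), the sublinear map $f\mapsto(Tf)^\natural$ satisfies $L_2$ and $L_\infty$ bounds. By the Marcinkiewicz theorem, it satisfies an $L_p$ bound for $2<p<\infty$. Step 1 of Proposition 6 shows that $Tf\in L_p$, so (2.5) gives $\|Tf\|_p^\circ\lesssim\|f\|_p$.

If $\mu$ is finite, the mean of $Tf$ satisfies $\|(Tf)_\Omega\|_p\le\|T\|_{2\to2}\|f\|_p$. Thus $T$ is bounded on $L_p$ for $2<p<\infty$. The class of operators is closed under adjoints, so duality covers $1<p<2$.

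**If (b) fails, then (a) fails.** We add up indicators of iterated neighbourhoods, in the spirit of Garnett and Jones [GJ].

Fix $N\ge2$ and put $\delta=(N+1)^{-N}$. Choose a small set $E$ with $\mu(\partial_\delta E)<\delta\mu(E)$. Define $D_{-1}=\emptyset$, $D_0=\partial_\delta E$, and
$$D_{i+1}=D_i\cup\bigcup\{B:\mu(B\cap D_i)>\mu(\alpha B)/N\}.$$
Vitali's lemma gives $\mu(D_{i+1})\le(N+1)\mu(D_i)$. Hence $\mu(D_{N-1})<\mu(E)/3$. Put
$$v=\sum_{i=0}^{N-1}\chi_{\Omega\setminus D_i},\qquad u=v\chi_E.$$

Given $B$, let $i$ be the least index below $N$ with $\mu(B\cap D_i)>\mu(\alpha B)/N$. If there is none, let $i=N$. Then $i\le v\le i+1$ on $B\setminus D_{i-1}$, so
$$\int_B|v-i|\le\mu(B)+N\mu(B\cap D_{i-1})\le2\mu(\alpha B).$$

If $B\subset D_0$, then $u=0$ on $B$. Otherwise $E$ does not $\delta$-split $B$. In that case $u$ differs in $L_1(B)$ from either $0$ or $v$ by at most $N\delta\mu(\alpha B)$. We conclude that
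$$\|u\|_{\mathrm{BMO}_\alpha}\le3,\qquad0\le u\le N\chi_E,\qquad\mu(u=N)>\tfrac23\mu(E).\tag{6.1}$$
Since $N$ is arbitrary, every $(J_L)$ fails. By Proposition 6, the identity in (a) fails for every $q$.

**If (b) fails and $\mu$ is nonatomic, then (c) fails.** In the construction above, $\mu(E)\le\delta\mu(\Omega)$. Otherwise $\mu$ is finite and $E$ $\delta$-splits all sufficiently large balls about a fixed centre, so that $\partial_\delta E=\Omega$.

Since $\delta\le N^{-2}$, we can choose a set $F$ with $\mu(F)=N^2\mu(E)$. Let $T_N$ have kernel
$$k_N(x,y)=u(x)\chi_F(y)/\mu(F).\tag{6.2}$$
For this kernel, $H_B(x,z)\le|u(x)-u(z)|+\|u\|_1/\mu(F)$. By (6.1), the averaged Hörmander constants are therefore bounded independently of $N$.

Moreover, $\|T_N\|_{p\to p}=\|u\|_p\,\mu(F)^{-1/p}$. This is at most 1 for $p=2$, and at least $\frac12N^{1-2/p}$ for $p>2$. With $N_i=2^{i^2}$, put
$$T=\sum_{i\ge1}2^{-i}\big(T_{N_i}+T_{N_i}^*\big).\tag{6.3}$$
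This operator is self-adjoint and Hilbert–Schmidt, and it satisfies the averaged Hörmander condition. All the kernels are nonnegative, so $T$ is unbounded on $L_p$ for every $p\ne2$. ∎

## 7. Proof of Corollary 5

### Log-concave measures

All balls are taken in $\Omega$. Let $b_n$ be the overlap constant in Besicovitch's covering theorem. Choose an integer $\ell=\ell(n)\ge1$ so large that
$$\varepsilon:=2^ne^{-(\ell-1)/2}\le\frac1{4b_n\ell}.$$
Put $\kappa=\alpha^ne^{\alpha\ell}$ and $\delta=1/(5\kappa)$.

The function $\omega_x(r)=\varphi(x)-\inf_{B(x,r)}\varphi$ is finite, nondecreasing and concave, and $\omega_x(0+)=0$. Let $\rho(x)=\sup\{r:\omega_x(r)\le\ell\}$.

For finite $r\le\rho(x)$ we have $\omega_x(\alpha r)\le\alpha\ell$. So for $y\in B(x,\alpha r)$,
$$\varphi\big(x+(y-x)/\alpha\big)\le\max\{\varphi(x),\varphi(y)\}\le\varphi(y)+\alpha\ell.$$
A change of variables gives
$$\mu(B(x,\alpha r))\le\kappa\,\mu(B(x,r)).\tag{7.1}$$

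Let $E$ be small. Let $E'$ be the set of Lebesgue density points of $E$ lying in $E\setminus\partial_\delta E$. For $x\in E'$, the ratio $\mu(E\cap B(x,r))/\mu(B(x,r))$ is continuous in $r$ and tends to 1 as $r\to0$.

This ratio cannot equal $\frac34$ for any $r\le\rho(x)$, since by (7.1) that ball would be $\delta$-split. So it exceeds $\frac34$ throughout this range. As $E$ is small, $\rho(x)$ is finite. The ball $B_x=B(x,\rho(x))$ therefore satisfies
$$\inf_{B_x}\varphi=\varphi(x)-\ell,\qquad\mu(E\cap B_x)>\tfrac34\mu(B_x).$$

Suppose $k\le\varphi(x)<k+1$ with $k\in\mathbb Z$. Choose $z\in B_x$ with $\varphi(z)<k+1-\ell$. The map $y\mapsto(y+z)/2$ sends $B_x\cap\{\varphi\ge k\}$ into $B_x$, and it lowers $\varphi$ by at least $(\ell-1)/2$. Hence
$$\mu(B_x\cap\{\varphi\ge k\})\le\varepsilon\mu(B_x)\le2\varepsilon\,\mu\big(B_x\cap E\cap\{k-\ell\le\varphi<k\}\big).$$
The second inequality uses the first, together with $\varepsilon\le\frac14$.

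Apply Besicovitch's theorem to bounded subsets of $E'\cap\{k\le\varphi<k+1\}$, and pass to the limit. This gives
$$\mu\big(E'\cap\{k\le\varphi<k+1\}\big)\le2b_n\varepsilon\,\mu\big(E\cap\{k-\ell\le\varphi<k\}\big).$$
Summing over $k$ yields $\mu(E')\le2b_n\varepsilon\ell\,\mu(E)\le\mu(E)/2$. Thus $\mu(\partial_\delta E)\ge\mu(E)/2$, which proves Theorem 4(b).

### Power weights with $\beta\ne n$

Let $Q$ be a ball such that the density of $\mu$ varies by a bounded factor on $\alpha Q$. If $\delta$ is small enough in terms of this factor, $n$ and $\alpha$, then for every $E$,
$$Q\cap E\subset\partial_\delta E\quad\text{or}\quad Q\setminus E\subset\partial_\delta E\qquad\text{up to null sets.}\tag{7.2}$$
To see this, assume by symmetry that $|Q\cap E|\le|Q|/2$, and let $x\in Q\cap E$ be a density point. By continuity, one of the balls $x+t(Q-x)$, $0<t\le1$, has exactly half of its volume in $E$. That ball is $\delta$-split.

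One value of $\delta$ works for all the balls $B(z,(1+|z|)/(4\alpha))$ with $z\in\mathbb Q^n$. Choose $\lambda=1\pm1/(8\alpha)$ so that $\lambda^{n-\beta}>1$. Every pair $x,\lambda x$ lies in one of these balls. So for small $E$ and $E'=E\setminus\partial_\delta E$, (7.2) gives
$$\lambda E'\subset E'\cup\partial_\delta E\qquad\text{up to null sets.}\tag{7.3}$$

Let $d\nu=\min(1,|x|^{-\beta})\,dx$, so that $\mu\le\nu\le2\mu$. If $\beta<n$, then $\nu(\lambda E')\ge\lambda^{n-\beta}\nu(E')$.

If $\beta>n$, fix a ball $Q_0\supset B(0,2)$ carrying at least three quarters of the total mass. Decrease $\delta$ so that (7.2) also holds for $Q_0$. Then either $\mu(\partial_\delta E)\ge\mu(\mathbb R^n)/4$, which suffices, or $E'\cap Q_0$ is null. In the latter case $\nu(\lambda E')=\lambda^{n-\beta}\nu(E')$.

In both ranges, (7.3) yields $(\lambda^{n-\beta}-1)\nu(E')\le\nu(\partial_\delta E)$. Thus $\mu(E)\le C\mu(\partial_\delta E)$. Decreasing $\delta$ once more gives Theorem 4(b).

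### The case $\beta=n$

For large $N$, choose $F=B(0,R)$ with $\mu(F)=N^3$, and put
$$u(x)=\Big(N-\Big|\log\frac{|x|}{3R}-N\Big|\Big)_+.$$
Define $T_N$ by (6.2). Since $\|u\|_p^p\asymp N^{p+1}$, we have $\|T_N\|_{p\to p}\asymp N^{1-2/p}$. Moreover,
$$H_B(x,z)\le|u(x)-u(z)|\,\frac{\mu(F\setminus\alpha B)}{\mu(F)}+\frac CN.$$

Let $B=B(c,r)$. If $r\le|c|/2$, then $u$ oscillates by at most $\log3$ on $B$. If $r>|c|/2$ and $B$ meets the support of $u$, then $3R\le|c|+r<3r$, so $F\subset3B\subset\alpha B$.

The pointwise Hörmander constants of the $T_N$ are therefore uniformly bounded. The sum (6.3), taken over large $i$, is bounded on $L_2$ and satisfies Hörmander's condition, but it is unbounded on $L_p$ for every $p\ne2$. ∎
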